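\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\SUP}{{\bf SUP($\epsilon$)}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{A Short Proof of Correctness for Universal and Robust Network Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ho, Jaggi, Vyetrenko and Xia proposed a random linear network code in which a node needs to know only the rate, the error tolerance $\epsilon$, and its own distance from the source. Their main theorem says that all sinks decode with probability at least $1-\epsilon$, however large the network is and however many sinks it has.

We give a short proof of this theorem, for the same code with the same constants. Instead of following information from cut to cut, we observe that a decoding failure makes the equation of some node redundant, and that this can be detected with a few test vectors chosen independently of that node's coefficients. The proof uses only dimension counting and the union bound. It allows the nodes to be listed in any order, and so it also applies after nodes have joined or left.
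\end{abstract}

\section{Introduction}
Linear network codes achieve the multicast capacity of a network~\cite{ACLY,LYC,KM}, and random local coefficients suffice if they come from a large enough field~\cite{HMK}. The field size needed grows with the network, which an individual node may know little about. Ho, Jaggi, Vyetrenko and Xia~\cite{HJVX} removed this dependence by coding over $\F_2(z)$ and letting nodes farther from the source draw polynomials of higher degree. Their main result~\cite[Theorem 2]{HJVX} is that the resulting {\it strongly universal probabilistic} code \SUP{} has error probability at most $\epsilon$ on every network that supports its rate $R$.

The proof in~\cite{HJVX} builds, for each sink, a sequence of ``flow-cuts'' that advances one edge at a time. It assigns depths to flow-cuts, enumerates the transitions at each depth, and tracks the rank of the transfer matrix across each transition. In this work we replace that apparatus with two observations about the linear equations imposed by the nodes.
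\begin{itemize}
\item If a non-zero transmission is invisible to a sink, then on its support some node's equation follows from the equations listed before it.
\item Deleting one equation leaves a solution space of dimension $R+1$. Such a space has few zero patterns, and one test vector per pattern is enough to detect the redundancy.
\end{itemize}
Neither observation requires the list to follow the direction of the edges. We may therefore simply sort the nodes by the sizes of their coefficient sets.

In Section~\ref{sec:bound} we turn these observations into an error bound for general random linear codes. In Section~\ref{sec:prob} we substitute the parameters of \SUP{} to obtain the theorem and its robustness to changes in the network. Section~\ref{sec:det}, which is not needed for the main theorem, verifies the general zero-error design of~\cite{HJVX} in the same notation. We do not revisit the two expository codes or the complexity lower bound of~\cite{HJVX}. The only outside result we use is Menger's theorem.

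\subsection{Related work}
The codes, the graph transformation (adapted from~\cite{LSB}), and the plan of comparing the network with $R$ binary trees and allotting error $\epsilon2^{-\Delta}$ to depth $\Delta$ all come from~\cite{HJVX}. We know of no other proof of its main theorem. The adaptive codes of~\cite{GSCM} also handle unknown networks, but they rely on feedback from the sinks. The generic codes of~\cite{LYC}, the construction of~\cite{JSC}, and failure estimates such as~\cite{GF} all process the network in topological order.

Using the sparse matrix of node equations in place of the transfer matrix is an established idea~\cite{HMK}. It is related to the duality between strict gammoids and transversal matroids (see~\cite{Ard}), and the count in Lemma~\ref{lem:red} is in that spirit. Lemma~\ref{lem:zero} is the standard bound on zero patterns of linear forms (see~\cite{RBG}). Fixing every random choice but one, and blaming a failure on a single element, is the strategy familiar from the isolating lemma~\cite{MVV}. The contribution here is the combination of these ideas in Lemma~\ref{lem:main}.

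\section{Notation and definitions}
\subsection{Network Model}
The network $\G=(\V,\E)$ is a finite directed acyclic graph with unit-capacity edges, at most $c$ of which join any two nodes. A source holds $R$ messages, which we regard as arriving on $R$ extra {\it message edges}. Every sink has min-cut at least $R$ from the source. By Menger's theorem it is reached by $R$ edge-disjoint paths, one beginning with each message edge.

Packets are binary polynomials in $z$, and arithmetic is in the field $\F=\F_2(z)$. Logarithms are to base $2$.

\subsection{Code Model}
A linear code has $m$ {\it coding nodes}, connected acyclically and numbered $1,\dots,m$ {\it in any order}. All other nodes merely copy. Thus each edge carries one of $m+R$ {\it symbols}: the output $y_k$ of a coding node $k$, or one of the messages $y_{m+1},\dots,y_{m+R}$. If the $j$th input of node $k$ is symbol $i(k,j)$, with local coefficient $\beta_{k,j}$, then the node imposes the equation
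\begin{equation}\label{eq:node}
a_k\cdot y\;:=\;y_k-\sum_j\beta_{k,j}\,y_{i(k,j)}\;=\;0 .
\end{equation}
A {\it transmission} is a vector $y\in\F^{m+R}$ satisfying all $m$ equations. By acyclicity, each choice of messages gives exactly one transmission. For any $y\in\F^{m+R}$, we write $\supp(y)$ for its set of non-zero coordinates, and call node $k$ {\it active} in $y$ if one of its inputs lies in $\supp(y)$.

A sink {\it fails} if some non-zero transmission vanishes on all the symbols that the sink receives. Otherwise its transfer matrix, which it learns from packet headers, has rank $R$, and it can decode. The {\it error probability} is the probability that some sink fails.

A sink is {\it linked} if there are $R$ disjoint chains of symbols, one starting at each message, in which each symbol is an input to the node producing the next, and the last symbol is received by the sink. For the codes below, the edge-disjoint paths supply these chains.

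\section{An error bound for arbitrary node orders}\label{sec:bound}

\begin{lemma}\label{lem:zero}
Let $U\subseteq\F^{m+R}$ be a subspace of dimension $R+1$, and let $W$ be a set of $w$ coordinates. As $u$ ranges over $U\setminus\{0\}$, the pattern $\supp(u)\cap W$ takes at most $\binom{w+R}{R}$ values.
\end{lemma}
\noindent{\bf Proof:}
View the coordinates in $W$ as linear forms on $U$. Those that vanish at $u\neq0$ span a space of dimension at most $R$. Choose a basis $J$ from among them. A form in $W$ vanishes at $u$ exactly when it lies in the span of $J$, so $J$ determines the pattern. There are at most $\sum_{i\le R}\binom wi\le\binom{w+R}{R}$ choices of $J$.
\hfill$\Box$

\medskip
Call node $k$ {\it bad} if it is active in some transmission $y$ such that $a_k$ agrees on $\supp(y)$ with a linear combination of $a_1,\dots,a_{k-1}$.

\begin{lemma}\label{lem:red}
If a linked sink fails, then some node is bad.
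\end{lemma}
\noindent{\bf Proof:}
Let $y\ne0$ be a transmission that vanishes at the sink, and let $S=\supp(y)$. Each symbol in $S$ other than a message is the non-zero output of an active node. Each message in $S$ starts a chain that ends in a zero, and the first zero on that chain is also the output of an active node. These nodes are all distinct, so at least $|S|$ nodes are active.

Restricted to $S$, their vectors $a_k$ all lie in the $(|S|-1)$-dimensional space orthogonal to $y$. They are therefore linearly dependent. The highest-numbered node occurring in a dependence is bad.
\hfill$\Box$

\begin{lemma}\label{lem:main}
Suppose that all local coefficients are independent, and that those of node $k$ are uniform on a set of size $q_k$. Let $W_k$ be the set of symbols that are inputs or outputs of nodes $1,\dots,k$. Then the probability that some linked sink fails is at most
\[
\sum_{k=1}^m\frac1{q_k}\binom{|W_k|+R}{R}.
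\]
\end{lemma}
\noindent{\bf Proof:}
By Lemma~\ref{lem:red}, it suffices to show that the $k$th term bounds the probability that node $k$ is bad. Fix the coefficients of all other nodes, and let $U$ be the space of vectors satisfying their equations. In $U$ the messages and the output of node $k$ are free and determine everything else, so $\dim U=R+1$.

Among the vectors $u\in U$ in which $k$ is active, choose one {\it test vector} for each pattern $\supp(u)\cap W_k$ that occurs. This choice does not involve the coefficients of node $k$, and by Lemma~\ref{lem:zero} there are at most $\binom{|W_k|+R}{R}$ test vectors. Each of them satisfies $a_k\cdot u=0$ with probability at most $1/q_k$, because some $\beta_{k,j}$ in~(\ref{eq:node}) multiplies a non-zero input.

It remains to show that if $k$ is bad, then some test vector does satisfy this equation. Let $y$ be a transmission witnessing that $k$ is bad, so that some vector
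\[
b=a_k-\sum_{j<k}\lambda_ja_j
\]
vanishes on $\supp(y)$. Since $y\in U$ and $k$ is active in $y$, there is a test vector $u$ with the same pattern on $W_k$ as $y$. The vector $b$ vanishes both on $\supp(y)$ and outside $W_k$, and hence on all of $\supp(u)$. As $a_j\cdot u=0$ for $j<k$, we get $a_k\cdot u=b\cdot u=0$.
\hfill$\Box$

\section{Probabilistic design}\label{sec:prob}
\subsection{Graph transformation}
The code of~\cite{HJVX} runs on a {\it virtual graph} that is built locally. Each edge $e$ of $\G$, including each message edge, is given a binary tree at its head, which copies its contents to the leaves. Each non-message edge is also given an inverted binary tree at its tail, whose leaves forward what they receive and whose internal nodes are coding nodes. Whenever $e'$ enters the node that $e$ leaves, an unused leaf of the tree of $e'$ is joined to an unused leaf of the inverted tree of $e$. Each tree keeps one spare leaf for later connections.

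Call the roots of the $R$ message trees the {\it sources}. The {\it depth} of a virtual node is the length of a shortest path to it from a source. Unreachable nodes carry zero and are ignored. We need only the following properties.
\begin{itemize}
\item Every node has at most two outgoing edges.
\item A coding node has at most two inputs, one outgoing edge, and depth at least $1$.
\item Every sink is linked. Indeed, each virtual node belongs to a single edge of $\G$, so edge-disjoint paths in $\G$ become node-disjoint paths, and the symbols along them form disjoint chains.
\end{itemize}

\subsection{Strongly universal design}
\noindent\SUP{} {\bf code}~\cite{HJVX}
\begin{itemize}
\item A coding node of depth $\Delta$ draws its coefficients independently and uniformly from the binary polynomials of degree at most
\[
(R+1)(\Delta+1+\log R)+\Delta+\log(1/\epsilon)-1,
\]
rounded up to an integer.
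\end{itemize}
With $M=R2^\Delta$, there are at least $(2M)^{R+1}2^\Delta/\epsilon$ such polynomials.

\begin{theorem}[{\cite[Theorem 2]{HJVX}}]\label{thm:sup}
For every network and every $\epsilon\in(0,1)$, the error probability of \SUP{} is at most $\epsilon$.
\end{theorem}
\noindent{\bf Proof:}
Fix $\Delta\ge1$ and let $M=R2^\Delta\ge2$. At most $M$ coding nodes have depth at most $\Delta$. To see this, label the first edge out of each node $0$ and the second, if there is one, $1$. A source and a binary word of length $\Delta$ specify a walk, which stops when the word ends or names a missing edge. There are $M$ such choices. Every coding node of depth at most $\Delta$ is the end of one of these walks: spell out a shortest path to it and pad with $1$s.

Now apply Lemma~\ref{lem:main}, numbering the coding nodes by non-decreasing depth. A node $k$ of depth $\Delta$ has $k\le M$, so $|W_k|\le3M$ and
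\[
\binom{|W_k|+R}{R}\le\prod_{j=1}^R\Big(1+\frac{3M}{j}\Big)\le4M(2M)^{R-1}=2(2M)^R .
\]
The nodes of depth $\Delta$ therefore contribute at most
\[
M\cdot2(2M)^R\cdot\frac{\epsilon}{(2M)^{R+1}2^\Delta}=\frac{\epsilon}{2^\Delta},
\]
and these bounds sum to $\epsilon$ over $\Delta\ge1$.
\hfill$\Box$

\medskip
\noindent{\bf Note:} Sorting by depth need not give a topological order. A node with one input close to the source has small depth, even if its other input is very deep. The argument in~\cite{HJVX} estimates a transition into a flow-cut of depth $\Delta$ using the coefficient set for depth $\Delta$, although the node making the transition may be shallower. It therefore appears to need a further argument for such nodes. They need no special treatment here, because Lemma~\ref{lem:main} holds for every numbering.

\subsection{Robustness}
The update rule of~\cite{HJVX} is as follows. When an edge leaves, its trees are deleted. When an edge joins, it receives new trees, and each old tree that must be connected to it splits its spare leaf into a connecting leaf and a new spare. The arrival or departure of a node is treated as that of its edges. A coding node records its depth and draws its coefficients when it is first reached, and never changes them.

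\begin{corollary}
Fix any finite sequence of arrivals and departures that keeps the network acyclic and is chosen independently of the coefficients. With probability at least $1-\epsilon$, every sink with min-cut at least $R$ in the resulting network can decode.
\end{corollary}
\noindent{\bf Proof:}
Take the union of all the virtual graphs in the sequence. Vacated connections are never reused, so in this union out-degrees are still at most two, and coding nodes still have one outgoing edge. The depth of a node in the union is at most its recorded depth. Counting walks in the union thus shows that at most $R2^\Delta$ coding nodes have recorded depth at most $\Delta$. The second paragraph of the proof of Theorem~\ref{thm:sup} now applies to the resulting network, with recorded depths in place of depths.
\hfill$\Box$

\subsection{Complexity analysis}
Since the code is unchanged, so is its cost. With balanced trees, the longest path in the virtual graph has length $L={\mathcal O}(|\V|\log(c|\V|))$. The local coefficients then have degree at most $D={\mathcal O}(R(L+\log R)+\log(1/\epsilon))$, and the entries of the transfer matrices have degree at most $LD$. Headers and delays add ${\mathcal O}(RLD)$ bits to a packet, whatever its length. The rate therefore tends to $R$ as the packet length grows.

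\section{Deterministic design}\label{sec:det}
The zero-error code {\bf C3-P0} of~\cite{HJVX} runs on $\G$ itself. Each non-message edge acts as a coding node whose inputs are the edges entering its tail, so every sink is linked. Unique node identifiers and Cantor's pairing give each local coefficient its own permanent non-negative integer label $K$, and that coefficient is set to $z^{2^K}$. The idea of the following proof, uniqueness of binary expansions, is the one used in~\cite{HJVX}.

\begin{theorem}[{\cite[Theorem 5]{HJVX}}]
Under {\bf C3-P0}, no sink fails.
\end{theorem}
\noindent{\bf Proof:}
Fix a sink and its chains. From the matrix with rows $a_1,\dots,a_m$, delete the $R$ columns of the symbols that end the chains. If the sink fails, the remaining square matrix is singular.

A non-zero term of its determinant takes from each row either the entry $1$ or one local coefficient. Different terms thus use different sets of labels, and so are different powers of $z$. There is at least one such term: let each row on a chain take the column of its predecessor, and let every other row take its own column. Hence the determinant is non-zero.
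\hfill$\Box$

\section{Discussion}
The proof shows why the number of sinks does not matter. Whichever sink fails, some equation is made redundant by those listed before it. The chance of this is controlled by the rate and by the number of symbols listed so far, and a node can bound the latter from its depth alone. Lemma~\ref{lem:main} uses no special property of $\F_2(z)$, of depth, or of the location of the messages. It therefore also applies to other fields, to multicast from several sources, and to any other distributed way of ranking the nodes.

\end{document}
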